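\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\Db}{\mathsf D^{\mathsf b}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
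\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\title{Recognizing piecewise hereditary algebras in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fosse, Oppermann and Stai asked when a Nakayama algebra is piecewise hereditary, and found a number of obstructions.

We solve the recognition problem for all finite dimensional algebras over an algebraically closed field. A deterministic algorithm, using a number of operations polynomial in the dimension, decides whether an algebra is piecewise hereditary, and if so finds the quiver or the weighted projective line. Along the way we characterize the iterated tilted algebras of every type, including the wild ones, by their Cartan matrix and two homological conditions. In particular, an iterated tilted algebra is determined up to isomorphism by its Cartan matrix.
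\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional algebra $\Lambda$ over an algebraically closed field $k$ is called \textbf{piecewise hereditary} when $\Db(\Lambda)$ is triangle equivalent to the bounded derived category of a hereditary abelian category. The derived categories that occur are known. By Happel's theorem \cite{Hap01}, a connected piecewise hereditary algebra is derived equivalent either to the path algebra of an acyclic quiver, or to the category of coherent sheaves on a weighted projective line. The algebras of the first kind are the \textbf{iterated tilted} algebras \cite{HRSc}.

This classification does not say which algebras have these derived categories. The subject of this paper is the resulting recognition problem.
\[\textit{How can one tell whether a given algebra is piecewise hereditary?}\]

There are two general characterizations. Happel and Zacharia \cite{HZ} ask for a bound on the lengths of the indecomposable complexes of projectives. Chen and Ringel \cite{CR} ask for the absence of paths from $X[1]$ to $X$ in the derived category. Both conditions range over all indecomposable complexes, and these are usually wild. Finite tests exist for particular tame types, for instance $\mathbb A_n$ \cite{AH}, $\widetilde{\mathbb A}_n$ \cite{AS} and, for certain classes of algebras, the tubular types \cite{BP}. If $\Lambda$ is already known to be piecewise hereditary, then its Coxeter polynomial gives information on the type \cite{LRT}.

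The work of Fosse, Oppermann and Stai \cite{FOS} shows how delicate the problem is even for the Nakayama algebras $k\mathbb A_n/J$. Here the answer was known when $J$ is a power of the radical \cite{HS}, and when no two relations share more than one arrow \cite{Fos}. In \cite{FOS} many further algebras are excluded by means of explicit complexes and Auslander--Reiten orbits, and it is shown that the Coxeter polynomial cannot settle the question. The general case is left open there.

We give an algorithm which works for every algebra and every hereditary type.

\begin{maintheorem}\label{thm:A}
There is a deterministic algorithm which, given the multiplication table of a basic algebra $\Lambda$, decides whether $\Lambda$ is piecewise hereditary. The number of field operations and bit operations it uses is bounded by a polynomial in $\dim_k\Lambda$.

If the answer is positive, then for each block of $\Lambda$ the algorithm returns an acyclic quiver or a weighted projective line with the same derived category.
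\end{maintheorem}

One cannot simply tilt $\Lambda$ until it becomes hereditary: for wild quivers we have no polynomial bound on the dimensions of the modules met on the way. The following theorem lets us work in the Grothendieck group instead.

Piecewise hereditary algebras are triangular \cite[Theorem~1.1]{HRSm}. For a triangular algebra, number the indecomposable projectives so that the \textbf{Cartan matrix} $c_{ij}=\dim\Hom(P_i,P_j)$ is upper unitriangular, and put $\Lambda_j=\End(P_1\oplus\dots\oplus P_j)$. Then $\Lambda_j$ is the one-point extension of $\Lambda_{j-1}$ by $\rad P_j$.

\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be a triangular algebra and $Q$ an acyclic quiver. Then $\Lambda$ is derived equivalent to $kQ$ if and only if the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} There is a tilting complex $T=T_1\oplus\dots\oplus T_n$ in $\Db(kQ)$ with $\dim\Hom(T_i,T_j)=c_{ij}$ for all $i$ and $j$.
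\item\label{B2} The Hochschild cohomology $\HH^2(\Lambda_j)$ vanishes for all $j$.
\item\label{B3} For each $j$ and each block of $\Lambda_{j-1}$, the part $L$ of $\rad P_j$ belonging to this block satisfies $\dim\End(L)\le1$, or $\Ext^i(L,L)=0$ for $i=1,2,3$.
\end{enumerate}
In this case $\Lambda\cong\End(T)$ for every $T$ as in \ref{B1}.
\end{maintheorem}

Condition \ref{B1} concerns an integer matrix only, while \ref{B2} and \ref{B3} are checked by linear algebra.

\subsection*{Summary of results}

Crawley-Boevey \cite{CB} and Ringel \cite{Rin94a} proved that an exceptional sequence of quiver representations can be mutated to a sequence of relative simples, by steps which lower the total length. The resulting bound on the number of steps is exponential for our purposes. In Proposition~\ref{prop:reduce} we organize their steps so that the \emph{product} of the lengths falls geometrically, in the spirit of lattice basis reduction \cite{LLL}.

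This requires a substitute for the length function of a module category which has not yet been found. In Proposition~\ref{prop:height} we build one from eigenvectors of the Coxeter transformation of $\Lambda$, using the spectral results of de la Pe\~na--Takane \cite{PT} and Ringel \cite{Rin94b}.

Theorem~\ref{thm:B} is proved in Section~\ref{sect:extensions}. We follow the one-point extensions through a derived equivalence, as in \cite{BL}, and identify the extending module as the one with an open orbit. A consequence is that iterated tilted algebras are determined by their Cartan matrices (Corollary~\ref{cor:cartan}).

Weighted projective lines have moduli, so for them we do compute with complexes. We lower ranks by mutation, following Meltzer \cite{Mel95}. The new ingredient is Lemma~\ref{lem:rank}, which bounds the ranks by a polynomial in $\dim\Lambda$.

Finally we return to the question of \cite{FOS}. For Nakayama algebras, and more generally for tree algebras, piecewise heredity is detected by the mutation class of the Cartan matrix, and the whole test takes place over the integers (Corollary~\ref{cor:tree}). Our answer is a decision procedure; we do not give a list of the admissible patterns of relations.

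\subsection*{Notation and conventions}

Algebras are basic and finite dimensional, and categories and functors are $k$-linear. The algebra $\Lambda$ has dimension $N$, primitive idempotents $e_1,\dots,e_n$, projectives $P_i$ and simples $S_i$. It is given by its multiplication table in a basis which contains the $e_i$ and is a union of bases of the spaces $e_i\Lambda e_j$.

We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$ and $X^\perp=\{Y\mid\Hom^*(X,Y)=0\}$. A \textbf{brick} is an object with endomorphism ring $k$. The Euler form is $\chi$, its symmetrization is $(x,y)=\chi(x,y)+\chi(y,x)$, and the Coxeter transformation is $\Phi[X]=[\tau X]$. All three are computed from the Cartan matrix.

``Polynomial'' always refers to a polynomial with absolute coefficients, in the variable $N$ unless stated otherwise. Integer arithmetic is counted in bit operations. An arithmetic operation or zero test in $k$ counts as one step. We never leave the subfield generated by the structure constants, so if this subfield is finite we obtain polynomial time in the usual sense. Over infinite subfields we make no claim on the growth of coefficients.

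Several of our procedures are analysed under an assumption on the derived type of $\Lambda$. On arbitrary input, such a procedure is stopped, and is said to fail, as soon as an instruction cannot be carried out or the time bound is exceeded. The outcome of a successful run will always be verified independently.

\section{Exceptional sequences}\label{sect:sequences}

\subsection*{Mutation}

A sequence $\bE=(E_1,\dots,E_m)$ in a derived category is \textbf{exceptional} if $\Hom^*(E_i,E_i)=k$ and $\Hom^*(E_j,E_i)=0$ for $i<j$. It is \textbf{full} if the thick subcategory $\langle\bE\rangle$ is the whole category. A \textbf{mutation} replaces two neighbors $(E,F)$ by $(L_EF,E)$ or by $(F,R_FE)$, where $L_EF$ and $R_FE$ are the cones of the evaluation and coevaluation maps. We allow the members to be shifted freely. On classes, these operations are sign changes and the moves
\[(x,y)\mapsto(y-\chi(x,y)x,\;x),\qquad(x,y)\mapsto(y,\;x-\chi(x,y)y).\]
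They are reversible, and depend only on the Gram matrix $(\chi(E_i,E_j))$. Upper unitriangular integer matrices related by such operations are \textbf{mutation equivalent}.

Let $\cH$ be $\modu kQ$ for an acyclic quiver $Q$, or $\coh\XX$ for a weighted projective line $\XX$. An indecomposable object of $\Db(\cH)$ lies in $\cH[d]$ for a unique $d$, which we call its \textbf{level}. A non-zero morphism between indecomposables raises the level by $0$ or $1$. For an exceptional sequence $\bE$ in $\cH$ put $\cW(\bE)=\langle\bE\rangle\cap\cH$. We call $\bE$ \textbf{orthogonal} if $\Hom(E_i,E_j)=0$ for all $i\ne j$. The following facts are standard.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For an exceptional pair $(E,F)$ in $\cH$, every non-zero map $E\to F$ is mono or epi \cite{HR}. If there is such a map, then $\Ext^1(E,F)$ is a quotient of $\Ext^1(F,F)$ or $\Ext^1(E,E)$, so it vanishes. Thus $\Hom^*(E,F)$ has dimension $|\chi(E,F)|$, and sits in degree $0$ or $1$ according to the sign of $\chi(E,F)$.
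\item\label{E2} If $\cH=\modu kQ$, then $\cW(\bE)$ is the module category of an acyclic quiver with $m$ vertices, and $\langle\bE\rangle$ is its derived category \cite{CB,GL91}. By a theorem of H\"ubner and Lenzing (see \cite{Mel04}), the same holds in $\coh\XX$ if $\bE$ is left or right perpendicular to an exceptional vector bundle.
\item\label{E3} If $\bE$ is orthogonal, then $\cW(\bE)$ is a length category whose simples are the $E_i$; see \cite{Rin94a}.
\end{enumerate}

The next observation goes back to \cite{CB,Rin94a}.

\begin{lemma}\label{lem:adjacent}
Let $\bE$ be an exceptional sequence in $\cH$. Suppose $i<j$ and $\Hom(E_i,E_j)\ne0$, while $\Hom(E_i,E_l)=0=\Hom(E_l,E_j)$ for $i<l<j$. Then $E_i$ and $E_j$ can be made neighbors by mutations which only permute the members of $\bE$.
\end{lemma}

\begin{proof}
Let $i<l<j$. If there is a monomorphism $E_i\to E_j$, then $\Ext^1(E_i,E_l)$ is a quotient of $\Ext^1(E_j,E_l)=0$, and $E_i$ can be moved to the right. If there is an epimorphism, then $\Ext^1(E_l,E_j)$ is a quotient of $\Ext^1(E_l,E_i)=0$, and $E_j$ can be moved to the left.
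\end{proof}

By \ref{E1}, both the hypothesis and a suitable permutation can be read off from the Gram matrix. If $\bE$ is not orthogonal, the lemma applies to any pair $i<j$ with $\Hom(E_i,E_j)\ne0$ and $j-i$ minimal.

A \textbf{height} for a length category is an integral linear form on its Grothendieck group which is positive on the simples.

\begin{lemma}\label{lem:pairs}
Let $(E,F)$ be an exceptional pair in $\cH$ with $\Hom(E,F)\ne0$, such that $\cW=\cW(E,F)$ is the module category of a quiver with two vertices.
\begin{enumerate}
\item Given a height $h$ for $\cW$, the classes of the simples of $\cW$ can be computed with polynomially many arithmetic operations in $\log(h(E)+h(F))$. The simples are obtained from $(E,F)$ by mutations.
\item Let $h$ be a linear form which is non-negative on $\cW$ and positive on $E$ and $F$. Then one of the two mutations of $(E,F)$ lowers $|h(E)|+|h(F)|$.
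\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\chi(E,F)\ge1$, and define $x_i$ for $i\in\ZZ$ by $x_0=[E]$, $x_1=[F]$ and $x_{i-1}+x_{i+1}=ax_i$. Up to signs, the iterated mutations of $(E,F)$ have classes $(x_i,x_{i+1})$, and $\chi(x_i,x_{i+1})=a$. The quiver has $a$ arrows, and $E$ and $F$ are consecutive preprojective or consecutive preinjective modules. Mutating towards the end of their component one arrives at the pair of simples, on which $\chi$ takes the value $-a$. In particular, some $x_i$ is the negative of the class of a simple.

(1) By \ref{E1} and \ref{E3} it suffices to find $i$ such that $h(x_i)$ and $h(x_{i+1})$ have opposite signs. If $a=1$, then $x_{i+3}=-x_i$. If $a=2$, then $x_i=x_0+i(x_1-x_0)$, and $i$ is found by one division. If $a\ge3$, then the lengths at least double in each step along the component, so $|i|\le2+\log_2(h(E)+h(F))$.

(2) Put $h_i=h(x_i)$, and suppose $|h_2|\ge h_0$ and $|h_{-1}|\ge h_1$. Since $h_2=ah_1-h_0>-h_0$ we have $h_2\ge h_0$, and likewise $h_{-1}\ge h_1$. Adding these inequalities gives $a\ge2$. The differences $u_i=h_{i+1}-h_{i-1}$ satisfy the same recursion as the $x_i$, and $u_0\le0\le u_1$. Hence $u_i\ge0$ for $i\ge1$ and $u_i\le0$ for $i\le0$. It follows that all $h_i$ are positive, contradicting the first paragraph.
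\end{proof}

\subsection*{Fast reduction to the simples}

Fix a height $h$ for $\modu kQ$. We describe the following procedure in terms of modules, but it only uses their classes, together with $\chi$ and $h$. Indeed, the sign of $h$ says which of $\pm x$ is the class of a module, and \ref{E1} says when there is a non-zero map. No knowledge of $Q$ is needed.

\begin{construction}\label{const:reduce}
To \textbf{reduce} an exceptional sequence $\bE$ of $m$ modules, return $\bE$ if $m=1$, and otherwise do the following.
\begin{enumerate}
\item Choose a member $E$ of maximal height. Mutate it to the right end of the sequence, leaving the other members unchanged, and call the resulting module $F$.
\item Reduce the sequence of the first $m-1$ members, and replace it by the result $(Y_1,\dots,Y_{m-1})$.
\item If no $Y_l$ to the left of $F$ has a non-zero map to $F$, return the current sequence. Otherwise let $Y$ be the rightmost such $Y_l$. Make $Y$ and $F$ neighbors by Lemma~\ref{lem:adjacent}, and replace $(Y,F)$ by the exceptional pair $(U,V)$ of simples of $\cW(Y,F)$.
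\item If $V=Y$, rename $U$ as $F$ and go back to (3). Otherwise \textbf{restart}, that is, go back to (1) with the current sequence.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:reduce}
Construction~\ref{const:reduce} returns the sequence $\bS$ of simples of $\cW(\bE)$. Its running time is polynomial in $m$, the bit length of the Gram matrix of $\bE$, and $\log H$, where $H$ is the largest height of a member of $\bE$.
\end{proposition}

\begin{proof}
For a list of modules, let $\pi$ denote the product of their heights. Suppose the classes of $X_1,\dots,X_m\in\cW(\bE)$ form a basis of the Grothendieck group. The matrix of composition multiplicities has non-zero determinant, so the simples can be matched with the $X_i$ in such a way that each is a composition factor of its partner. Hence
\begin{equation}\label{eq:matching}
\pi(\bS)\le\pi(X_1,\dots,X_m)\quad\text{and}\quad\max_{S\in\bS}h(S)\le\max_ih(X_i).
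\end{equation}

We show by induction, first on $m$ and then on $\pi(\bE)$, that the procedure returns $\bS$ after at most
\begin{equation}\label{eq:restarts}
\log_4\big(\pi(\bE)/\pi(\bS)\big)
\end{equation}
restarts, those in recursive calls included.

By induction the $Y_l$ are the simples of the category generated by the members of $\bE$ other than $E$. Put $\pi'=h(E)\prod_lh(Y_l)$. Step (2) uses at most $\log_4(\pi(\bE)/\pi')$ restarts. By \eqref{eq:matching} and the choice of $E$,
\[h(Y_l)\le h(E)\quad\text{and}\quad\pi(\bS)\le\pi'\le\pi(\bE).\]

Consider step (3). Lemma~\ref{lem:adjacent} applies, since the $Y_l$ are orthogonal and $Y$ is chosen rightmost. If $Y$ is simple in $\cW(Y,F)$, then it is a proper submodule of the indecomposable module $F$. So it is the simple projective $V$, and $U$ is a quotient of $F$. Thus, until a restart occurs, the current $F$ is a quotient of the module $F$ from step (1), and therefore $\Hom(F,Y_l)=0$ for all $l$. Each pass through (3) and (4) lowers the number of $Y_l$ to the left of $F$. If there is no restart, then after at most $m$ passes we return an orthogonal sequence. This is $\bS$ by \ref{E3}, and the bound \eqref{eq:restarts} holds.

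If there is a restart, then $Y$ is indecomposable and not simple in $\cW(Y,F)$. It then has both $U$ and $V$ as composition factors, so $h(U)+h(V)\le h(Y)$ and
\[h(U)h(V)\le\tfrac14h(Y)^2\le\tfrac14h(Y)h(E).\]
The new sequence consists of $U$, $V$ and the $Y_l$ other than $Y$, so its product of heights is at most $\pi'/4$. By induction it needs at most $\log_4(\pi'/\pi(\bS))-1$ further restarts. This proves \eqref{eq:restarts}.

So there are at most $m\log_4H$ restarts. The initial call and each restart open a chain of fewer than $m$ nested calls. Hence step (1) is executed at most $m(1+m\log_4H)$ times in total.

It remains to bound the integers involved. We store classes by their coordinates in the input basis. Whenever step (1) is entered, all members have height at most $H$, and so have coordinates at most $H$ in the basis $\bS$. This applies in particular to the input basis, so by Cramer's rule the stored coordinates have polynomial bit length. The class of $F$ in step (1) arises by applying fewer than $m$ reflections in such vectors to $[E]$, so it too has polynomial bit length. Steps (3) and (4) only lower heights, and are fast by Lemma~\ref{lem:pairs}(1).
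\end{proof}

\section{Heights from the Coxeter transformation}\label{sect:heights}

Let $Q$ be a connected acyclic quiver, and let $\cP\cong\ZZ Q$ be the Auslander--Reiten component of $\Db(kQ)$ which contains the projectives. Each section of $\cP$ consists of the indecomposable projectives of a heart $\modu kQ'\subseteq\Db(kQ)$, where $Q'$ has the same underlying graph as $Q$; see \cite{Hap88}. We call these hearts, and their shifts, \textbf{module hearts}. This section is devoted to the following result.

\begin{proposition}\label{prop:height}
Suppose $\Lambda$ is derived equivalent to $kQ$, with $Q$ Dynkin or wild. From the Cartan matrix of $\Lambda$ one can compute in polynomial time a list of integral linear forms on $K_0(\Lambda)$, one of which is a height for a module heart.
\end{proposition}

\subsection*{Wild quivers}

Let $Q$ be wild. We use the following results of \cite{PT,Rin94b}; see also \cite{Ker}. The spectral radius $\lambda$ of $\Phi$ is greater than $1$, and $\lambda^{\pm1}$ are algebraically simple eigenvalues. The corresponding eigenvectors $y^\pm$ can be scaled so that the linear forms
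\[f=\chi(-,y^+)\quad\text{and}\quad g=\chi(y^-,-)\]
are both positive on non-zero regular modules, while $f>0>g$ on $\cP$. Note that $f(\tau^{-1}X)=\lambda f(X)$ and $g(\tau^{-1}X)=\lambda^{-1}g(X)$. For $X\in\cP$ put $\sigma(X)=-g(X)/f(X)$. This is positive, and $\sigma(\tau X)=\lambda^2\sigma(X)$.

\begin{lemma}\label{lem:monotone}
If $X\to Y$ is an arrow of $\cP$, then $\sigma(Y)<\sigma(X)$.
\end{lemma}

\begin{proof}
Choose a section containing the arrow. We may then assume that $X$ and $Y$ are projective, and that the map $X\to Y$ is given by an arrow $a$ of $Q$.

Suppose first that $a$ lies on a cycle of the underlying graph, possibly of length two. Let $R$ be the representation with $k$ at the vertices of this cycle, identity maps on the arrows of the cycle other than $a$, and zero elsewhere. It is indecomposable with $\chi(R,R)\le0$, hence regular. The map $\Hom(Y,R)\to\Hom(X,R)$ is the zero map between two one-dimensional spaces. So the indecomposable module $Z=Y/X$ has $\Hom(Z,R)\ne0$ and $\Ext^1(Z,R)\ne0$. It is therefore neither preinjective nor preprojective. Thus $f(Y)>f(X)>0$ and $0>g(Y)>g(X)$, which gives the claim.

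Suppose now that removing $a$ disconnects $Q$. Give each arrow $X'\to Y'$ of $\cP$ the weight $f(X')g(Y')$. These weights are $\tau$-invariant, so they descend to $\cP/\tau$, which is the double quiver of $Q$. Since $f$ and $g$ are additive on meshes, the weights of the arrows ending in a vertex $W$ and the weights of those starting in $W$ have the same sum, namely $(1+\lambda^{-1})f(W)g(W)$. Add these equalities over the vertices on one side of $a$. We find that the two arrows lying over $a$ have the same weight:
\[f(X)g(Y)=f(Y)g(\tau^{-1}X).\]
This says that $\sigma(Y)=\lambda^{-1}\sigma(X)$.
\end{proof}

\begin{corollary}\label{cor:positive}
If $s>0$ is not a value of $\sigma$, then $sf+g$ is positive on the non-zero objects of a module heart. The indecomposable projectives $P$ of this heart satisfy $\sigma(P)<s<\lambda^2\sigma(P)$.
\end{corollary}

\begin{proof}
The set $\cP_s=\{X\in\cP\mid\sigma(X)<s\}$ is closed under successors and meets each $\tau$-orbit in a half-line. The initial points of these half-lines therefore form a section. The indecomposables of the corresponding heart are the objects of $\cP_s$, the regular ones, and the objects of $(\cP\setminus\cP_s)[1]$. The form $sf+g$ is positive on each of them.
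\end{proof}

\subsection*{Precision}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
We may assume $n\ge2$. By \cite{Hap89}, the quiver $Q$ has at most $n-1+\dim\HH^1(kQ)$ arrows. Hochschild cohomology is a derived invariant \cite{Ric}, and $\dim\HH^1(\Lambda)\le N^2$, so $Q$ has at most $n+N^2$ arrows. Consequently the matrices of $\chi$ and $\Phi^{\pm1}$ have polynomial bit length, both in the basis $([P_i])$ and in the basis of simples of any module heart.

Call a number $x\ne0$ \textbf{moderate} if $\big|\log|x|\big|$ is polynomially bounded. Let $\zeta$ be an eigenvalue of $\Phi$; it is an algebraic unit. If an integral Laurent polynomial has polynomial degree and bit length, then its value at $\zeta$ is zero or moderate. Indeed, this value has at most $n$ conjugates, all at most exponentially large, and its norm is an integer.

It suffices to produce a list of \emph{real} linear forms, computable to any polynomial number of digits in polynomial time, one of which, say $h$, has the following properties:
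\begin{itemize}
\item $h(S)$ is positive and moderate for all simples $S$ of some module heart;
\item $h(P_i)$ is at most exponentially large in absolute value, for all $i$.
\end{itemize}
For each $\pm[P_i]$ is a non-negative combination of the classes $[S]$, whose coefficients then have polynomial bit length. So does the inverse base change. Hence, for a sufficiently large polynomial $q$, replacing the numbers $2^qh(P_i)$ by integers within distance $1$ gives a height.

\emph{The wild case.} Take for $y^\pm$ non-zero columns of the adjugate matrices of $\lambda^{\pm1}-\Phi$ in the basis $([P_i])$. Our list consists of the forms
\[\pm s_jf\pm g,\qquad s_j=\lambda^{2j/(n+1)},\quad0\le j\le n.\]
Roots of integer polynomials can be approximated in polynomial time, and the required zero tests are possible since non-zero values are moderate. Choose the signs so that $f$ and $g$ are as in the previous subsection. The values of $\sigma$ form at most $n$ orbits under multiplication by $\lambda^2$. So some $s=s_j$ differs from all of them by a factor of at least $\lambda^{1/(n+1)}$. Put $h=sf+g$, and consider the heart given by Corollary~\ref{cor:positive}.

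Let $y_0^\pm$ be eigenvectors obtained in the same way from the basis of simples of this heart, and write $y^+=\alpha y_0^+$ and $y^-=\beta y_0^-$. As $\chi$ is non-degenerate and $\Phi$-invariant, and $\lambda^{\pm1}$ are simple eigenvalues, $\chi(y^-,y^+)\ne0$. Thus $\chi(y^-,y^+)$ and $\chi(y_0^-,y_0^+)$ are moderate, and so is their quotient $\alpha\beta$. The inequalities $\sigma(P)<s<\lambda^2\sigma(P)$ show that $\beta/\alpha$ is moderate as well. Hence $\alpha$ and $\beta$ are moderate, and so are $f(S)$ and $g(S)$ for every simple $S$ of the heart. Whether $S$ is regular or not, the choice of $s$ gives
\[h(S)\ge(1-\lambda^{-1/(n+1)})\,|f(S)|.\]
Since $\lambda-1$ is moderate, $h$ has the required properties.

\emph{The Dynkin case.} Here we use the Coxeter plane \cite{Ste}. The order $m$ of $\Phi$ is the Coxeter number, and $e^{2\pi i/m}$ is a simple eigenvalue. The graph of $Q$ has a positive eigenvector $(p_v)$ with eigenvalue $2\cos(\pi/m)$, and the ratios of its entries are moderate. Arrange $\ZZ Q$ in columns, so that each arrow goes from one column to the next. The shift moves objects by $m$ columns, and any $m$ consecutive columns are the indecomposables of a module heart.

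For $X$ in column $l$ over the vertex $v$, put $r(X)=p_ve^{\pi il/m}$. This function is additive on meshes, so it is a linear form on $K_0$, and $r\Phi^{-1}=e^{2\pi i/m}r$. A non-zero row of the adjugate of $e^{2\pi i/m}-\Phi^{-1}$ is therefore a scalar multiple $r'$ of $r$, and its values on indecomposables are moderate. For one of the forms $r'$ and $e^{\pi i/2m}r'$, the arguments of these values stay at least $\pi/4m$ away from $\pm\pi/2$. Its real part is positive on $m$ consecutive columns, and has the required properties.
\end{proof}

\section{One-point extensions}\label{sect:extensions}

We now pass from the Cartan matrix to the algebra. First we describe the modules by which the one-point extensions are formed.

\begin{lemma}\label{lem:middle}
Let $\cD$ be the derived category of an acyclic quiver, let $F\in\cD$ be exceptional, and let $\tau F\to M\to F\to\tau F[1]$ be the almost split triangle. Then $M\in F^\perp$, and $\Hom^*(-,M)\to\Hom^*(-,F)$ is an isomorphism on $F^\perp$.

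Moreover, $F$ and $M$ lie in a module heart $\cH$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is projective in $\cH$.
\item The part of $M$ in each block of $F^\perp$ is zero or a brick.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality, $\Hom^*(F,F)\to\Hom^*(F,\tau F[1])$ is a non-zero map of one-dimensional spaces, and $\Hom^*(-,\tau F)$ vanishes on $F^\perp$. This gives the first claim.

For the second we may assume that the quiver is connected. If $F$ lies in a shift of $\cP$, choose a section through $F$. In the corresponding heart, $M=\rad F$ is projective. Otherwise $F$ is, up to shift, a regular module of some quasi-length $l$. Then $M=U\oplus V$, with $U$ and $V$ of quasi-lengths $l+1$ and $l-1$. Since $F$ is exceptional, $U$ is a brick, and if $l>1$ then $V$ is a brick whose wing generates a block of $F^\perp$, of type $\mathbb A_{l-1}$. This is elementary in a tube; for wild quivers see \cite{Str,Ker}. So (b) holds.
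\end{proof}

For a module $L$ over an algebra $\Gamma$, tensoring with $L$ gives the \textbf{characteristic map} $\HH^1(\Gamma)\to\Ext^1_\Gamma(L,L)$. It is compatible with standard derived equivalences \cite{Ric}. For the one-point extension $\Gamma[L]$, Happel's long exact sequence \cite{Hap89} contains
\begin{equation}\label{eq:happel}
\HH^1(\Gamma)\longrightarrow\Ext^1_\Gamma(L,L)\longrightarrow\HH^2(\Gamma[L]),
\end{equation}
and up to sign the first map is the characteristic map \cite{GMS}.

\begin{lemma}\label{lem:orbit}
Let $L$ and $M$ be $kQ$-modules with the same dimension vector, both with surjective characteristic map. Then $M\cong\gamma^*L$ for an automorphism $\gamma$ of $kQ$ which fixes the vertices.
\end{lemma}

\begin{proof}
An endomorphism of $kQ$ fixing the vertices is given by sending each arrow to an arbitrary combination of parallel paths. The automorphisms form an open subset $G$ of this affine space. So $G$ is a smooth group, whose Lie algebra consists of the derivations vanishing on the vertices. These derivations represent all of $\HH^1(kQ)$.

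Let $d$ be the dimension vector. The group $G\times\mathrm{GL}(d)$ acts on the affine space of representations of dimension vector $d$. At the point $L$, the tangent space modulo the image of $\mathfrak{gl}(d)$ is $\Ext^1(L,L)$. A derivation $\partial$ gives the tangent vector $a\mapsto L(\partial a)$, whose class is the image of $\partial$ under the characteristic map. Hence the orbit map has surjective differential, and the orbit of $L$ is open. So is the orbit of $M$, and two open orbits in an irreducible variety coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $T$ be as in \ref{B1}; then $(T_1,\dots,T_n)$ is a full exceptional sequence. Fix $j$, and put $T'=T_1\oplus\dots\oplus T_{j-1}$. Apply Lemma~\ref{lem:middle} to $F=T_j$ in $\cD=\langle T_1,\dots,T_j\rangle$, obtaining $M$ and $\cH$. Inside $\cD$ we have $T_j^\perp=\langle T'\rangle=\Db(kQ')$, where $\modu kQ'=\cH\cap T_j^\perp$. Levels will refer to $\cH$. The standard equivalence
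\[\RHom(T',-)\colon\Db(kQ')\longrightarrow\Db(\End(T'))\]
takes $M$ to the module $\Hom(T',T_j)$. The one-point extension of $\End(T')$ by this module is $\End(T'\oplus T_j)$. The latter algebra is derived equivalent to a path algebra, so its $\HH^2$ vanishes. By \eqref{eq:happel}, the characteristic map of $M$ is surjective.

If $\Lambda$ is derived equivalent to $kQ$, we may take for $T_i$ the image of $P_i$. We have just seen \ref{B2}, and \ref{B3} follows from the two cases of Lemma~\ref{lem:middle}.

Conversely, assume \ref{B1}--\ref{B3}. We show by induction on $j$ that there is an isomorphism $\Lambda_j\cong\End(T_1\oplus\dots\oplus T_j)$ respecting the idempotents. So identify $\Lambda_{j-1}$ with $\End(T')$, and let $L\in\Db(kQ')$ correspond to the module $\rad P_j$. For $i<j$ we have $\chi(T_i,L)=c_{ij}=\chi(T_i,M)$, and therefore $[L]=[M]$.

\emph{We claim that $L$ is a $kQ'$-module.} Let $X$ be an indecomposable summand of $L$. There is a non-zero map $T_i\to X$ for some $i<j$. Then $c_{ij}\ne0$, so $T_i$ has level $-1$ or $0$, and $X$ has level $-1$, $0$ or $1$. It suffices to show that this level is even.

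Let $L_0$ and $M_0$ be the parts of $L$ and $M$ in the block containing $X$, so $[L_0]=[M_0]$. If $L_0$ is a brick, then $[X]=[M_0]$ is the class of a module, and we are done. Otherwise $\Hom(L_0,L_0[i])=0$ for all $i\ne0$. For $i<0$ this holds as $L_0$ corresponds to a $\Lambda_{j-1}$-module, for $i=1,2,3$ it is \ref{B3}, and for $i\ge4$ it follows from the bound on the levels. Consequently
\[\chi(M_0,M_0)=\dim\End(L_0)\ge2\quad\text{and}\quad\chi(M_0,X)=\dim\Hom(L_0,X)>0.\]
The first inequality excludes case (b) of Lemma~\ref{lem:middle}, so $M_0$ is projective. The second then forces the level of $X$ to be even. This proves the claim.

By \ref{B2} and \eqref{eq:happel}, the characteristic map of $L$ is surjective. Lemma~\ref{lem:orbit} gives $\gamma$ with $\gamma^*L\cong M$. The autoequivalence $\gamma^*$ preserves levels and dimension vectors. Exceptional modules are determined by their dimension vectors, so $\gamma^*T_i\cong T_i$ for $i<j$. We conclude that
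\[\Lambda_j\cong\End(T')[\Hom(T',L)]\cong\End(T')[\Hom(T',M)]\cong\End(T'\oplus T_j).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:cartan}
Two iterated tilted algebras with the same Cartan matrix are isomorphic.
\end{corollary}

\begin{proof}
Write one of them as $\End(T)$. The other satisfies \ref{B2} and \ref{B3}, and it satisfies \ref{B1} for this $T$.
\end{proof}

This may be compared with the theorem that cluster-tilted algebras are determined by their quivers \cite{BIRS}. It has no analogue for weighted projective lines with more than three weights, since these depend on parameters.

\begin{example}
Condition \ref{B1} alone is not enough. Take the quiver $\bullet\to\bullet\to\bullet$, make the path of length two a relation, and add an arrow parallel to it. The resulting algebra has the Cartan matrix of $k\mathbb A_3$. But $\rad P_3=S_1\oplus S_2$ is not a brick and has self-extensions, so \ref{B3} fails.
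\end{example}

\subsection*{Application: The test for quivers}

\begin{proposition}\label{prop:quiver}
There is a polynomial time test for connected triangular algebras which accepts only iterated tilted algebras, and accepts all those of Dynkin or wild type. When it accepts, it returns a quiver $Q$ with $\Db(\Lambda)\simeq\Db(kQ)$.
\end{proposition}

\begin{proof}
Compute both lists from the proof of Proposition~\ref{prop:height}, as far as this is possible. For each form $h$ obtained, do the following.

Change the signs of the $[P_i]$ so that their values under $h$ are positive, and run Construction~\ref{const:reduce}. Suppose this gives a basis $(x_1,\dots,x_n)$ with $\chi(x_i,x_j)\le0$ for $i\ne j$. Its Gram matrix is that of the simples of an acyclic quiver $Q$, and we identify $K_0(\Lambda)$ with $K_0(kQ)$ accordingly. The basis was obtained by mutations. Undoing them in $\Db(kQ)$ shows that there is a full exceptional sequence of modules $(F_1,\dots,F_n)$ with $[P_i]=\varepsilon_i[F_i]$. Here $\varepsilon_i=\pm1$ is the sign of the coordinates of $[P_i]$ in the new basis. The modules $F_i$ are not computed.

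Next look for integers $d_i$ such that
\[(-1)^{d_i}=\varepsilon_i,\qquad\text{and}\qquad d_j-d_i\in\{0,1\}\text{ whenever }c_{ij}\ne0.\]
The differences are prescribed by the signs, so this is a consistency check. If the $d_i$ exist, then by \ref{E1} the complex $\bigoplus_iF_i[d_i]$ satisfies \ref{B1}. Finally check \ref{B2} and \ref{B3}, using the first few terms of the bar resolutions, and accept if they hold.

By Theorem~\ref{thm:B}, an accepted algebra is derived equivalent to $kQ$. Conversely, let $\Lambda$ be iterated tilted of Dynkin or wild type. One of the forms $h$ is a height for a module heart, and Proposition~\ref{prop:reduce} finds the simples of this heart in polynomial time. The levels of the $P_i$ are admissible integers $d_i$, and \ref{B2} and \ref{B3} hold by Theorem~\ref{thm:B}.
\end{proof}

\section{Weighted projective lines}\label{sect:lines}

We recall some facts from \cite{GL87}. Let $\XX$ have weights $p_1,\dots,p_t\ge2$, so that $K_0(\XX)$ has rank $n=2+\sum(p_i-1)$. The Picard group is generated by $\vec c$ and $\vec x_1,\dots,\vec x_t$, with $p_i\vec x_i=\vec c$, and $\tau$ is the twist by $\vec\omega=(t-2)\vec c-\sum\vec x_i$. We normalize the degree by $\deg\vec c=1$, and write $\mu=\deg/\rk$ for the slope. Put
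\[\kappa=-\deg\vec\omega=2-t+\sum_i1/p_i.\]
If $\kappa=0$, then $\XX$ is \textbf{tubular} and $n\le10$. Otherwise $|\kappa|\ge1/(42n)$.

An exceptional sheaf is either a vector bundle, or a torsion sheaf of length less than $p_i$ at the $i$-th weighted point. The simple sheaves at ordinary points all have the same class $\delta$, and $\rk=\chi(-,\delta)$. Every vector bundle is filtered by line bundles, and for a line bundle $L$ we have
\begin{equation}\label{eq:linebundles}
\chi\big(L,L(l\vec c+\textstyle\sum l_i\vec x_i)\big)=l+1\qquad(0\le l_i<p_i).
\end{equation}
By bilinearity, any two non-zero vector bundles satisfy
\begin{equation}\label{eq:RR}
\left|\frac{\chi(E,F)}{\rk E\,\rk F}-(\mu F-\mu E)\right|\le t+1.
\end{equation}

\subsection*{Bounds on ranks and dimensions}

\begin{lemma}\label{lem:rank}
Suppose $\Db(\Lambda)\simeq\Db(\coh\XX)$. From the Cartan matrix of $\Lambda$ one can compute in polynomial time a linear form which is the rank for a suitable such equivalence. Its values on the $P_v$ and the $S_v$ are polynomially bounded.
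\end{lemma}

\begin{proof}
Let $K\subseteq K_0(\Lambda)$ be the radical of the symmetrized Euler form, that is, the fixed lattice of $\Phi$.

If $\XX$ is tubular, then $K$ has rank two, and every primitive element of $K$ is mapped to $\delta$ by some autoequivalence of $\Db(\coh\XX)$ \cite{LM93}. Since $n\le10$, Cramer's rule gives a primitive element with polynomially bounded coordinates in the basis $([P_v])$. We may assume that it is $\delta$. Then $\rk P_v=\chi(P_v,\delta)$ and $\rk S_v=-\chi(\delta,S_v)$ are polynomially bounded.

Now let $\kappa\ne0$. Then $K=\ZZ\delta$, which determines the rank up to sign, and the sign is changed by the shift. As $P_v$ has length at most $N$, it suffices to bound the rank of a simple module $S=S_v$. If this rank is non-zero, then $S$ is a shift of an exceptional vector bundle $E$, of rank $r$ say.

Let $\Gamma=\End(\bigoplus_{w\ne v}P_w)$. The module $S$, followed by the $P_w$ with $w\ne v$, is a full exceptional sequence. So $\Gamma$ is derived equivalent to a path algebra by \ref{E2}. Happel's trace formula \cite{Hap97} now gives
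\[\tr\Phi_\Gamma=\dim\HH^1(\Gamma)-\dim\HH^0(\Gamma)\le N^2.\]
The Coxeter transformation is the product of the reflections $x\mapsto x-(e,x)e$ in the classes $e$ of a full exceptional sequence. Omitting the reflection in $[S]$ subtracts $(S,\tau S)$ from the trace. The remaining product restricts to $\Phi_\Gamma$ on $K_0(\Gamma)$, and is the identity on the quotient. Since $\tr\Phi=2-t$, we obtain
\begin{equation}\label{eq:trace}
(E,\tau E)=\tr\Phi-\tr\Phi_\Gamma-1\ge1-t-N^2.
\end{equation}

Filter $E$ by line bundles, and let $m_i\in\ZZ^{\ZZ/p_i}$ count the factors according to their coefficient of $\vec x_i$ modulo $p_i$. The entries of $m_i$ add up to $r$, and $\tau$ rotates $m_i$ by one step, to a vector $m_i'$. By \eqref{eq:linebundles}, the symmetrized Euler form of two line bundles is $2$ minus the number of $i$ for which these coefficients differ. Hence
\[2=(E,E)=(2-t)r^2+\sum_i|m_i|^2,\qquad(E,\tau E)=(2-t)r^2+\sum_im_i\cdot m_i'.\]
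Subtracting and using \eqref{eq:trace}, we find
\[D:=\sum_i|m_i-m_i'|^2=4-2(E,\tau E)\le2+2n+2N^2.\]
As the $m_i$ are integral, each entry of $m_i$ differs from the mean $r/p_i$ by at most $D$. Therefore
\[|\kappa|\,r^2=\Big|2-\sum_i\big(|m_i|^2-r^2/p_i\big)\Big|\le2+2nD^2,\]
and $r$ is polynomially bounded.
\end{proof}

Fix an equivalence as in the lemma, and identify indecomposable complexes with sheaves by shifting them. Since $\chi(P_v,S_w)\in\{0,1\}$, inequality \eqref{eq:RR} shows that the slopes of all vector bundles among the $P_v$ and the $S_w$ lie within $2t+4$ of one number $\mu_0$.

\begin{lemma}\label{lem:size}
Let $E$ be an exceptional sheaf which is torsion, or for which $\rk E$ and $|\mu E-\mu_0|$ are polynomially bounded. Then the minimal complex of projective $\Lambda$-modules representing $E$ has polynomially bounded dimension.
\end{lemma}

\begin{proof}
The multiplicity of $P_v$ in this complex is $\dim\Hom^*(E,F)$, where $F$ is the sheaf corresponding to $S_v$. If $E$ or $F$ is torsion, the bound follows by filtering with line bundles and simple sheaves. So let both be vector bundles. By \eqref{eq:RR} it suffices to bound $\dim\Hom(E,F)$.

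Consecutive Harder--Narasimhan slopes of an indecomposable bundle differ by at most $t$. Otherwise, as $\deg\vec\omega\le t$, the filtration would split at that place by Serre duality. So these slopes lie within $t\rk E$ of $\mu E$, and similarly for $F$. Hence $\Hom(E,F(-l\vec c))=0$ for a polynomially bounded $l\ge0$. The quotient $F/F(-l\vec c)$ can be taken to be supported at an ordinary point, where it has length $l\rk F$. It follows that $\dim\Hom(E,F)\le l\rk E\,\rk F$.
\end{proof}

\subsection*{Reduction to a squid}

The quiver of a \textbf{squid} consists of two parallel arrows, followed by $t$ linearly oriented arms with $p_1-1,\dots,p_t-1$ arrows. The relations say that the first arrow of the $i$-th arm kills a non-zero linear combination $z_i$ of the two parallel arrows, where the $z_i$ are pairwise non-proportional. A squid is derived equivalent to the weighted projective line with weights $p_i$ at the points $z_i$. More precisely, for a line bundle $L$, it is the endomorphism algebra of the tilting sheaf formed by $L$, $L(\vec c)$, and the quotients of $L$ of lengths $1,\dots,p_i-1$ at the weighted points \cite{LM96}.

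Squids are easy to recognize. One computes the quiver and checks its shape, finds the $z_i$ as kernels, checks that they are non-proportional, and compares dimensions.

\begin{proposition}\label{prop:lines}
One can decide in polynomial time whether a connected triangular algebra is derived equivalent to a weighted projective line, and if so compute the weights and the weighted points.
\end{proposition}

\begin{proof}
Compute the rank by Lemma~\ref{lem:rank}, and start with the exceptional sequence $(P_1,\dots,P_n)$. We describe the procedure assuming that $\Db(\Lambda)\simeq\Db(\coh\XX)$.

\emph{Step 1: Lowering the ranks.} Mutate the torsion members to the right end, keeping them unchanged. This does not alter the ranks of the others. We obtain $(E_1,\dots,E_m,Z_{m+1},\dots,Z_n)$, with vector bundles $E_i$ and torsion sheaves $Z_j$. The category $\cW(E_1,\dots,E_m)$ is the perpendicular category of the $Z_j$, so it contains the simple sheaves at ordinary points. These are not filtered by vector bundles. By \ref{E3}, the sequence $(E_1,\dots,E_m)$ is not orthogonal; in particular $m\ge2$.

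Suppose $m\ge3$. Lemma~\ref{lem:adjacent} produces neighboring bundles $(E,F)$ with $\Hom(E,F)\ne0$. They are perpendicular to a third bundle, so by \ref{E2} we may apply Lemma~\ref{lem:pairs}(2) with $h=\rk$. One mutation lowers the sum of the ranks. We repeat Step~1 until $m=2$. By Lemma~\ref{lem:rank}, this takes polynomially many mutations.

\emph{Step 2: The torsion part.} By \cite{GL91}, the perpendicular category of an exceptional sequence of torsion sheaves is the product of a category $\coh\XX'$, embedded by a rank preserving functor, and module categories of type $\mathbb A$. As $m=2$, ours is $\coh\mathbb P^1$. Hence $(E_1,E_2)=(L,L(\vec c))$ for a line bundle $L$.

The category $\cW(Z_3,\dots,Z_n)$ is left perpendicular to this pair. It is a product of module categories of linearly oriented quivers $\mathbb A_{p_i-1}$, and its indecomposable injectives are the quotients of $L$ listed above. The form $\sum_{j=0}^{n-1}\chi(\tau^jL,-)$ is a height for it, with values at most $n$ on indecomposables. By Lemmas~\ref{lem:adjacent} and~\ref{lem:pairs}(2), polynomially many mutations make $(Z_3,\dots,Z_n)$ orthogonal, so that it consists of the simples. The injectives are then the objects $L_{Z_3}\cdots L_{Z_{j-1}}Z_j$, which are reached by fewer than $n^2$ further mutations.

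\emph{Step 3: Verification.} All choices so far depend only on classes. We now carry out the same mutations on complexes of projective $\Lambda$-modules, removing contractible summands each time. We accept if the resulting complexes can be shifted so that all morphisms between them have degree zero, and their endomorphism algebra is then a squid.

The complexes stay small. The ranks never exceed the initial sum of the ranks. Each sequence that occurs contains at least two vector bundles, and by \eqref{eq:RR} the slopes within one sequence differ by at most $t+1$. A mutation changes only one member, so at least one bundle survives it. After polynomially many mutations the slopes are thus at polynomial distance from $\mu_0$, and Lemma~\ref{lem:size} applies. Morphism spaces, cones and minimal models of complexes of polynomial size are computed by linear algebra.

We have shown that every algebra derived equivalent to a weighted projective line is accepted. For arbitrary input, the complexes in Step~3 form a full exceptional sequence. So an accepted algebra has a tilting complex whose endomorphism algebra is a squid.
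\end{proof}

\section{Recognizing piecewise hereditary algebras}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Cartan matrix shows whether $\Lambda$ is triangular; if it is not, reject. It also gives the blocks, and $\Lambda$ is piecewise hereditary precisely when all its blocks are. Run the tests of Propositions~\ref{prop:quiver} and~\ref{prop:lines} on each block, and accept the block if one of them does.

An accepted block is piecewise hereditary, and the test returns its type. Conversely, by \cite{Hap01} a piecewise hereditary block is derived equivalent to a weighted projective line or to a connected acyclic quiver. Euclidean quivers are derived equivalent to weighted projective lines \cite{GL87}, so one of the two tests accepts.
\end{proof}

\subsection*{Application: Nakayama algebras}

A \textbf{tree algebra} is an algebra whose quiver is a tree. The Nakayama algebras $k\mathbb A_n/J$ are examples, and the remaining connected Nakayama algebras are not triangular. For tree algebras the verification steps can be dropped.

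\begin{corollary}\label{cor:tree}
A tree algebra is piecewise hereditary if and only if its Cartan matrix is mutation equivalent to the Cartan matrix of a path algebra or of a squid. This condition does not depend on $k$, and can be decided with a number of bit operations polynomial in the number of vertices.
\end{corollary}

\begin{proof}
Suppose the condition holds. Then there is a full exceptional sequence $(T_1,\dots,T_n)$ in some $\Db(\cH)$ with $\chi(T_i,T_j)=c_{ij}$. By \ref{E1}, $\Hom^*(T_i,T_j)$ has dimension $c_{ij}\in\{0,1\}$. Since the quiver is a tree, we can shift the $T_i$ so that each arrow corresponds to a non-zero morphism of degree zero.

Consider a non-zero path of length at least two, with end points $i<j$ and an inner vertex $l$. Then $c_{il}=c_{lj}=c_{ij}=1$. The exceptional pair $(T_i,L_{T_l}T_j)$ has Euler form zero, so by \ref{E1} there are no morphisms of any degree between its members. Hence composition with $T_l\to T_j$ is an isomorphism from $\Hom^*(T_i,T_l)$ to $\Hom^*(T_i,T_j)$. By induction on the length, the composite along each non-zero path is non-zero, and so spans $\Hom^*(T_i,T_j)$. Composites along zero paths vanish since $c_{ij}=0$. Thus $\bigoplus T_i$ is a tilting complex whose endomorphism algebra is the given algebra.

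Conversely, let the algebra be piecewise hereditary. Either Construction~\ref{const:reduce}, or Steps~1 and~2 of Proposition~\ref{prop:lines}, mutate its Cartan matrix to the Gram matrix of the simples of a quiver, or to the Cartan matrix of a squid up to signs. The simples of a quiver can in turn be mutated to the projectives. These computations use only integers, and $N\le n^2$.
\end{proof}

So although the Coxeter polynomial does not detect piecewise heredity of Nakayama algebras, the mutation class of the Cartan matrix does.

\begin{example}
Let $\Lambda$ be $k\mathbb A_{10}$, with vertices numbered along the quiver, modulo the paths from $1$ to $6$, from $3$ to $8$ and from $5$ to $10$. It is shown in \cite{FOS}, by computing nine Auslander--Reiten translates, that $\Lambda$ is not piecewise hereditary. It is also observed there that its Coxeter polynomial $(x+1)(x^9+1)$ is that of a piecewise hereditary algebra.

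This polynomial has all its roots on the unit circle and does not vanish at $1$, so only a Dynkin quiver could come out of our test. But the class
\[z=-[P_1]+[P_4]+[P_5]-[P_6]-[P_7]+[P_{10}]\]
has $\chi(z,z)=0$, whereas the Euler form of a Dynkin quiver is positive definite. So the test rejects $\Lambda$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} I.~Assem and D.~Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra \textbf{9} (1981).

\bibitem{AS} I.~Assem and A.~Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde A_n$}, Math. Z. \textbf{195} (1987).

\bibitem{BL} M.~Barot and H.~Lenzing, \emph{One-point extensions and derived equivalence}, J. Algebra \textbf{264} (2003).

\bibitem{BP} M.~Barot and J.~A. de~la Pe\~na, \emph{Derived tubularity: a computational approach}, Computational methods for representations of groups and algebras, Progr. Math. 173, Birkh\"auser, 1999.

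\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten, and D.~Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. \textbf{133} (2011).

\bibitem{CR} X.-W. Chen and C.~M. Ringel, \emph{Hereditary triangulated categories}, J. Noncommut. Geom. \textbf{12} (2018).

\bibitem{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, 1993.

\bibitem{Fos} D.~Fosse, \emph{Quipu quivers and Nakayama algebras with almost separate relations}, arXiv:2305.06642.

\bibitem{FOS} D.~Fosse, S.~Oppermann, and T.~Stai, \emph{Non-piecewise hereditary Nakayama algebras}, arXiv:2310.08346.

\bibitem{GL87} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991).

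\bibitem{GMS} E.~L. Green, E.~N. Marcos, and N.~Snashall, \emph{The Hochschild cohomology ring of a one point extension}, Comm. Algebra \textbf{31} (2003).

\bibitem{Hap88} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{Hap89} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989.

\bibitem{Hap97} D.~Happel, \emph{The trace of the Coxeter matrix and Hochschild cohomology}, Linear Algebra Appl. \textbf{258} (1997).

\bibitem{Hap01} D.~Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. \textbf{144} (2001).

\bibitem{HRSm} D.~Happel, I.~Reiten, and S.~Smal\o, \emph{Piecewise hereditary algebras}, Arch. Math. \textbf{66} (1996).

\bibitem{HRSc} D.~Happel, J.~Rickard, and A.~Schofield, \emph{Piecewise hereditary algebras}, Bull. London Math. Soc. \textbf{20} (1988).

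\bibitem{HR} D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982).

\bibitem{HS} D.~Happel and U.~Seidel, \emph{Piecewise hereditary Nakayama algebras}, Algebr. Represent. Theory \textbf{13} (2010).

\bibitem{HZ} D.~Happel and D.~Zacharia, \emph{A homological characterization of piecewise hereditary algebras}, Math. Z. \textbf{260} (2008).

\bibitem{Ker} O.~Kerner, \emph{Representations of wild quivers}, Representation theory of algebras and related topics (Mexico City, 1994), CMS Conf. Proc. 19, 1996.

\bibitem{LRT} M.~Lanzilotta, M.~J. Redondo, and R.~Taillefer, \emph{Combinatorial classification of piecewise hereditary algebras}, arXiv:0903.4326.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982).

\bibitem{LM93} H.~Lenzing and H.~Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, 1993.

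\bibitem{LM96} H.~Lenzing and H.~Meltzer, \emph{Tilting sheaves and concealed-canonical algebras}, Representation theory of algebras (Cocoyoc, 1994), CMS Conf. Proc. 18, 1996.

\bibitem{Mel95} H.~Meltzer, \emph{Exceptional sequences for canonical algebras}, Arch. Math. \textbf{64} (1995).

\bibitem{Mel04} H.~Meltzer, \emph{Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines}, Mem. Amer. Math. Soc. \textbf{171} (2004).

\bibitem{PT} J.~A. de~la Pe\~na and M.~Takane, \emph{Spectral properties of Coxeter transformations and applications}, Arch. Math. \textbf{55} (1990).

\bibitem{Ric} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. \textbf{43} (1991).

\bibitem{Rin94a} C.~M. Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Abelian group theory and related topics, Contemp. Math. 171, 1994.

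\bibitem{Rin94b} C.~M. Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. \textbf{300} (1994).

\bibitem{Ste} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. \textbf{91} (1959).

\bibitem{Str} H.~Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra \textbf{144} (1991).

\end{thebibliography}
\end{document}
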